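\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,dsfont}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\eins}{\mathds{1}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\Ein}{\mathcal{E}_{\mathrm{int}}}
\newcommand{\Eex}{\mathcal{E}_{\mathrm{ex}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
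\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Zero modes, resonances and an index theorem]{Zero modes, threshold resonances and an index theorem on arbitrary finite metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-mode formula of Bolte, Egger and Steiner for quantum graph Laplacians requires a condition linking the edge lengths to the vertex conditions, and their index theorem requires a compact graph. We remove both hypotheses. We first show that the partial multiplicities of the secular matrix at $k=0$ can only be one, two or three, and we count how often each occurs. The zero-mode formula is obtained for every self-adjoint Laplacian on every finite metric graph, with a resonance term that in general differs from the known one. We then prove that the Witten index of the associated Dirac operator in a Kre\u{\i}n space is always half the trace of the vertex scattering matrix at $k=0$. We also determine the analytical index and its exact deviation from the zero-mode contribution. The results hold for Schr\"odinger operators with an integrable superpotential, which include all potentials of Faddeev class.
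\end{abstract}

\maketitle

\section{Introduction}

The kernel of a differential operator depends sensitively on the geometry of the underlying space. The difference between the kernel dimensions of an operator and of its adjoint is much more rigid, and index theorems compute it from local data. A second-order operator $H$ enters this framework through a factorisation $H=pp^*$ into first-order operators. One then forms a Dirac operator and its analytical index,
\be\label{dirac}
D=\begin{pmatrix}0&p\\ p^*&0\end{pmatrix},\qquad \Ind(D)=\dim\ker p^*-\dim\ker p .
\ee
When the continuous spectrum of $H$ reaches zero, $D$ is not Fredholm. In that case one also considers the Witten index
\be\label{witten}
\Ind_W(D)=\lim_{\lambda\uparrow0}\,(-\lambda)\tr\left[(pp^*-\lambda)^{-1}-(p^*p-\lambda)^{-1}\right],
\ee
to which resonances at zero energy contribute \cite{Callias,BGGSS}.

On a quantum graph \cite{KotSmi,BK} the eigenvalues $k^2\neq0$ are found from the secular function $F(k)=\det W(k)$, where $W(k)=\eins-\mfS(k)T(k)$. The matrix $\mfS$ describes scattering at the vertices and $T$ propagation along the edges. At $k=0$ three integers have to be distinguished: the number $g_0$ of zero modes, the order $N$ of the zero of $F$, and $\wt N=\dim\ker W(0)$. On a compact graph the combination
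\be
\gamma=g_0-\frac N2
\ee
is the coefficient of the zero-mode term in the trace formula \cite{BE}.

For compact graphs with non-Robin vertex conditions, Fulling, Kuchment and Wilson \cite{FKW} proved that $\Ind(D)=\frac12\tr\mfS=2\gamma$ and $N=\dim\ker D$. Post \cite{Post} obtained an index theorem for repulsive Robin conditions, and general boundary value problems for first-order operators on graphs are treated in \cite{Richtsfeld}. Bolte, Egger and Steiner \cite{BES} factorised an arbitrary self-adjoint Laplacian by letting $D$ act in a Kre\u{\i}n space. With $\mfS_0=\mfS(0)$ they proved that
\be\label{old1}
\Ind(D)=\frac12\tr\mfS_0\qquad\text{if the graph is compact,}
\ee
and that
\be\label{old2}
\gamma=\frac14\tr\mfS_0+\frac{|\Eex|}4-\frac{r_c}2\qquad\text{if }\tau_{\max}<1 .
\ee
Here $|\Eex|$ is the number of external edges, and $r_c$ counts the edge-wise constant zero-energy resonances. The number $\tau_{\max}$, recalled in Section~\ref{secmain}, compares the attractive part of the vertex conditions with the edge lengths. The condition $\tau_{\max}<1$ forces all zero modes to be edge-wise constant and implies $N=\wt N$. An example in \cite{BES} shows that both properties can fail without it. A similar restriction, imposed in \cite{BE} to determine the multiplicities of positive eigenvalues, was recently removed by Mutlu and Gnutzmann \cite{MG}.

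Our aim is to settle the case of the eigenvalue zero with no condition on the lengths and no compactness assumption. For every self-adjoint Laplacian on every finite metric graph we prove that
\be\label{new1}
\Ind_W(D)=\frac12\tr\mfS_0,\qquad \gamma=\frac14\left(\tr\mfS_0-\tr\Sigma_0\right),
\ee
where $\Sigma_0$ is the zero-energy limit of the scattering matrix between the external edges. The second identity amounts to replacing $r_c$ in \eqref{old2} by the number $r$ of all zero-energy resonances; with $r_c$ the formula is false in general. We also determine the complete local structure of the secular matrix. Up to invertible analytic factors, $W(k)$ is diagonal near $k=0$ with entries $1$, $k$, $k^2$ and $k^3$. The number $m_3$ of entries $k^3$ is the number of zero modes modulo edge-wise constant ones, and the number of entries $k^2$ is $m_2=r-r_c$. In these terms
\be\label{new2}
N-\wt N=m_2+2m_3,\qquad \Ind(D)-2\gamma=m_2 .
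\ee
On a compact graph $N$ and $\wt N$ turn out to be the algebraic and the geometric multiplicity of zero as an eigenvalue of $D$.

We prove these statements for operators $-\ud^2/\ud x^2+w^2-w'$ with a real, integrable superpotential $w$. The secular matrix then need not be analytic, and the normal form becomes a statement about its singular values. We also find the necessary and sufficient condition on $w$ for that statement to hold along the imaginary axis. Finally, self-adjointness can be dropped from the zero-mode formula on compact graphs, but not on non-compact ones.

Several of our tools are known. We compare $W$ with the Dirichlet-to-Neumann matrix (see \cite{BK}), whose value at zero energy was used in \cite{BL} to count negative eigenvalues. A splitting of the boundary space into three scales, similar to that in Lemma~\ref{scaling}, is used for a different problem in \cite{BBKR}. The passage from a Schr\"odinger equation to a Dirac system with integrable coefficients is familiar from inverse scattering \cite{FHMP}. For matrix Schr\"odinger operators on a half-line, and hence for star graphs, the zero-energy scattering matrix was determined in \cite{AKW}. Our computation of the Witten index combines the commutation formula of \cite{Deift} with a boundary-term argument as in \cite{Callias,BGGSS}.

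The paper is arranged as follows. Section~\ref{secgraphs} introduces the operators, and Section~\ref{secsecular} the secular matrix. Zero modes and resonances are described in Section~\ref{seczero}. In Section~\ref{secmain} we prove the zero-mode formula and the normal form. Section~\ref{secex} contains examples and examines the remaining hypotheses. The Kre\u{\i}n-space factorisation is set up in Section~\ref{seckrein}, and the index theorem follows in Section~\ref{secindex}.

\section{Metric graphs and Schr\"odinger operators}\label{secgraphs}

Our notation is close to that of \cite{BES}. A finite metric graph $\Gamma$ has finitely many internal edges $e\in\Ein$, identified with intervals $(0,l_e)$, and finitely many external edges $e\in\Eex$, identified with $(0,\infty)$. It is compact if $\Eex=\emptyset$. Function spaces such as $L^2(\Gamma)$ and $H^1(\Gamma)$ are direct sums over the edges. Inner products are antilinear in the first argument.

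Let $E=2|\Ein|+|\Eex|$. The vector $\ul\phi\in\kz^E$ lists the values of a function $\phi$ in three groups: at the initial points of the internal edges, at their terminal points, and at the initial points of the external edges. With respect to these groups we set $I=\diag(\eins,-\eins,\eins)$ and $P_0=\diag(0,0,\eins)$.

We fix a real function $w\in L^1(\Gamma)$, the superpotential, and define
\be
u_e(x)=\exp\Big(-\int_0^xw_e\,\ud t\Big),\qquad \phi^{[1]}=u\,(\phi/u)',\qquad \mc H\phi=-u^{-1}\big(u\phi^{[1]}\big)' .
\ee
Both $u$ and $1/u$ are bounded, and $u_e$ has a limit $u_e(\infty)>0$ on each external edge. One has $\phi^{[1]}=\phi'+w\phi$ and, formally, $\mc H=-\ud^2/\ud x^2+w^2-w'$. The Laplacian is the case $w=0$, $u=1$. For $\phi\in uH^1(\Gamma)$ and $\psi\in u^{-1}H^1(\Gamma)$, integration by parts gives Green's formula
\be\label{green}
\la\phi,u^{-1}(u\psi)'\ra+\la\phi^{[1]},\psi\ra=-\la\ul\phi,I\ul\psi\ra .
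\ee

Vertex conditions are specified by an orthogonal projector $P$ and a hermitian matrix $L=P^\perp LP^\perp$ on $\kz^E$; they need not be local. The form
\be
\mfh(\chi,\phi)=\la\chi^{[1]},\phi^{[1]}\ra-\la\ul\chi,L\ul\phi\ra,\qquad \mc D_\mfh=\{\phi\in uH^1(\Gamma);\ P\ul\phi=0\},
\ee
is closed and bounded from below, by the trace inequality applied to $\phi/u$. By \eqref{green}, the associated self-adjoint operator $H$ acts as $\mc H$ on those $\phi\in uH^1(\Gamma)$ with $\phi^{[1]}\in u^{-1}H^1(\Gamma)$ that satisfy
\be\label{vc}
(P+L)\ul\phi+P^\perp I\ul{\phi^{[1]}}=0 .
\ee
For $w=0$ one obtains all self-adjoint Laplacians in this way \cite{KosSch,Kuchment}. The next lemma shows that the usual Schr\"odinger operators are included as well.

\begin{lemma}
Let $V$ be real with $\int(1+x)|V_e|\,\ud x<\infty$ on every edge. After the insertion of finitely many Kirchhoff vertices of degree two, the operator associated with the form $\|\phi'\|^2+\la\phi,V\phi\ra-\la\ul\phi,L'\ul\phi\ra$, $P\ul\phi=0$, is of the above type.
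\end{lemma}

\begin{proof}
Subdivide so that $l_e\int|V_e|\le\frac13$ on internal edges and $\int x|V_e|\le\frac13$ on external edges. Solve $v''=Vv$ with $v(0)=1$, $v'(0)=0$ on the former, and through $v(x)=1+\int_x^\infty(t-x)Vv\,\ud t$ on the latter. In both cases $|v-1|\le\frac12$, and $v'$ is bounded and integrable. Hence $w=-v'/v$ is bounded and integrable, and $V=w^2-w'$. With $\Omega=I\diag(\ul w)$ one has
\[
\|\phi^{[1]}\|^2=\|\phi'\|^2+\la\phi,V\phi\ra-\la\ul\phi,\Omega\ul\phi\ra ,
\]
so that we may take $L=L'-P^\perp\Omega P^\perp$.
\end{proof}

We put $Q=P+P_{\ran L}$ and write $L^{-1}$ for the inverse of $L$ on $\ran L$, extended by zero. The vertex scattering matrix is
\be\label{Sdef}
\mfS(k)=-(P+L+\ui kP^\perp)^{-1}(P+L-\ui kP^\perp).
\ee
It equals $-\eins$ on $\ran P$, $-(L+\ui k)^{-1}(L-\ui k)$ on $\ran L$, and $\eins$ on $\ker Q$. Hence it is analytic at $k=0$, with
\be\label{trS}
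\mfS_0=Q^\perp-Q,\qquad \frac12\tr\mfS_0=\dim\ker Q-\frac E2 .
\ee

\section{The secular matrix and the multiplicities at zero}\label{secsecular}

Throughout, $\im k\ge0$, and limits $k\to0$ are taken in this closed half-plane. We write $a(k)\sim k^n$ if $k^{-n}a(k)$ has a finite non-zero limit, and we use $\asymp$ for two-sided bounds. On each edge we consider the system
\be\label{system}
\phi'=-w\phi+\ui k\psi,\qquad \psi'=w\psi+\ui k\phi .
\ee
Its solutions satisfy $\phi^{[1]}=\ui k\psi$ and $\mc H\phi=k^2\phi$, as well as
\be\label{flux}
\re(\bar\phi\psi)'=-\im k\,\big(|\phi|^2+|\psi|^2\big)\le0 .
\ee

On an external edge the Jost solution is $\phi=\ue^{\ui kx}(a_++a_-)$, $\psi=\ue^{\ui kx}(a_+-a_-)$, where
\be
a_+(x)=1+\int_x^\infty wa_-\,\ud t,\qquad a_-(x)=\int_x^\infty\ue^{2\ui k(t-x)}wa_+\,\ud t .
\ee
As $w$ is integrable, the Volterra series converges uniformly in $x$ and $k$, and its sum is continuous in $k$. The quantity $\re(\bar\phi\psi)$ is positive for large $x$, and by \eqref{flux} also at $x=0$. Thus
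\be
\vartheta_e(k)=\phi(0)\neq0,\qquad c_e(k)=\psi(0)/\phi(0)
\ee
are continuous, and $\re c_e>0$. For real $k$, \eqref{flux} gives $\re c_e=|\vartheta_e|^{-2}$. For $k=0$ the Jost solution is $(u_e/u_e(\infty),u_e(\infty)/u_e)$, so that
\be
\vartheta_e(0)^{-1}=u_e(\infty),\qquad c_e(0)=u_e(\infty)^2>0 .
\ee
We let $\vartheta(k)$ and $c(k)$ be the corresponding diagonal matrices on $\ran P_0$, and extend $c(k)$ by zero to $\kz^E$.

A solution of \eqref{system} on all edges is called \emph{outgoing} if it is a multiple of the Jost solution on each external edge. These solutions form a space of dimension $E$, and they satisfy $\re\la\ul\phi,I\ul\psi\ra\ge0$. Hence $\|\ul\phi-I\ul\psi\|\le\|\ul\phi+I\ul\psi\|$, and an outgoing solution is determined by $\ul\phi+I\ul\psi$.

\begin{defn}
The matrix $T(k)$ is defined by
\be
T(k)\big(\ul\phi+I\ul\psi\big)=\ul\phi-I\ul\psi\qquad\text{for all outgoing solutions.}
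\ee
The secular matrix and the secular function are $W(k)=\eins-\mfS(k)T(k)$ and $F(k)=\det W(k)$. The multiplicities at zero are $g_0=\dim\ker H$, $\wt N=\dim\ker W(0)$, and the integer $N$ for which $F(k)\sim k^N$.
\end{defn}

The existence of $N$ will be part of Theorem~\ref{thmA}. The matrix $T(k)$ has one block for each edge. The blocks of the internal edges are analytic at zero, and an external edge has the entry $(1-c_e)/(1+c_e)$. For $w=0$ these blocks are $\ue^{\ui kl_e}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $0$, respectively. In that case $F$, $N$ and $\wt N$ are the quantities studied in \cite{BES}.

We next introduce the Dirichlet-to-Neumann matrix. The Dirichlet eigenvalues of $\mc H$ on an internal edge are positive. For small $\lambda\in\kz$ and $f\in\kz^E$ there is therefore a unique solution $K(\lambda)f$ of $\mc H\phi=\lambda\phi$ that vanishes on the external edges and has boundary values $P_0^\perp f$. Let $\Lambda_\inte(\lambda)f=I\ul{(K(\lambda)f)^{[1]}}$ and $\Lambda_0=\Lambda_\inte(0)$. From \eqref{green} one finds $\Lambda_\inte(\lambda)^*=\Lambda_\inte(\bar\lambda)$ and
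\be\label{weyl}
\begin{aligned}
\la f,\Lambda_0f\ra&=-\|(K(0)f)^{[1]}\|^2,\\
\Lambda_\inte(\lambda)-\Lambda_\inte(\mu)&=(\lambda-\mu)K(\bar\mu)^*K(\lambda).
\end{aligned}
\ee
For small $k\neq0$ the outgoing solutions satisfy $I\ul{\phi^{[1]}}=\Lambda(k)\ul\phi$, where
\be\label{expansion}
\Lambda(k)=\Lambda_\inte(k^2)+\ui k\,c(k)=\Lambda_0+\ui k\,c(k)+k^2R(k^2)
\ee
and $R(\lambda)=K(0)^*K(\lambda)$. The matrix $c(0)$ is positive definite on $\ran P_0$, and $R(0)$ is positive definite on $\ker P_0$.

We call a function \emph{flat} if it is a multiple of $u_e$ on every edge. For $w=0$ this means edge-wise constant. By \eqref{weyl}, $\Lambda_0\le0$, and
\be
\mc C=\ker\Lambda_0
\ee
is the space of boundary values of flat functions. It has dimension $|\Ein|+|\Eex|$. Each $y\in\mc C^\perp=\ran\Lambda_0$ equals $I\ul{\psi_y}$ for a unique function $\psi_y$ that is a multiple of $1/u_e$ on the internal edges and zero on the external ones.

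\begin{lemma}\label{factor}
For small $k\ne0$,
\be\label{key}
(P+L+\ui kP^\perp)\,W(k)\,\big(\ui k+\Lambda(k)\big)=2\ui k\,\big(P+L+P^\perp\Lambda(k)\big),
\ee
and $\det(\ui k+\Lambda(k))\sim k^{|\Ein|+|\Eex|}$.
\end{lemma}

\begin{proof}
An outgoing solution satisfies $\ui k(\ul\phi\pm I\ul\psi)=(\ui k\pm\Lambda)\ul\phi$. Hence $T(\ui k+\Lambda)=\ui k-\Lambda$, and \eqref{key} follows from \eqref{Sdef}. An external edge contributes the factor $\ui k(1+c_e(k))$ to the determinant. On an internal edge $\Lambda_0$ has eigenvalues $0$ and $-\nu<0$, so this edge contributes $-\ui\nu k+O(k^2)$.
\end{proof}

\section{Zero modes and resonances}\label{seczero}

The bounded solutions of $\mc H\phi=0$ on an external edge are the multiples of $u_e$, and only the trivial one is square integrable. A bounded solution on $\Gamma$ is thus determined by $f=\ul\phi$, and it satisfies $I\ul{\phi^{[1]}}=\Lambda_0f$. We set
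\be
X(k)=P^\perp\big(L+\Lambda(k)\big)\big|_{\ran P^\perp}.
\ee

\begin{defn}
Let
\be
\mc B=\ker X(0),\quad \mc Z=\mc B\cap\ker P_0,\quad \mc B_c=\ker Q\cap\mc C,\quad \mc Z_c=\mc B_c\cap\ker P_0,
\ee
and let $r=\dim P_0\mc B$, $r_c=\dim P_0\mc B_c$ and $g_c=\dim\mc Z_c$. We also put $Y=\ran Q\cap\mc C^\perp$.
\end{defn}

The space $\mc B$ describes the bounded solutions of $\mc H\phi=0$ that obey \eqref{vc}, and $\mc Z$ describes the zero modes. Thus $\dim\mc Z=g_0$ and $\dim\mc B=g_0+r$, where $r$ is the number of zero-energy resonances. Since $X(0)f=Lf$ for $f\in\mc C\cap\ran P^\perp$, we have $\mc B_c=\mc B\cap\mc C$. So $g_c$ and $r_c$ count the flat zero modes and the flat resonances. Because $\Lambda_0\le0$, the spaces $\mc B_c$ and $\mc Z_c$ are also the spaces $\mc B$ and $\mc Z$ of the non-Robin vertex conditions $(Q,0)$.

\begin{lemma}\label{kernel}
One has $\ker W(0)=\mc Z_c\oplus Y$, so that $\wt N=g_c+\dim Y$. Moreover,
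\be\label{count}
g_c+r_c-\dim Y=\dim\ker Q-|\Ein|=\frac12\tr\mfS_0+\frac{|\Eex|}2 .
\ee
\end{lemma}

\begin{proof}
At $k=0$ the boundary data $(f,y)=(\ul\phi,I\ul\psi)$ of outgoing solutions are the pairs with $f\in\mc C$ and $y\in c(0)f+\mc C^\perp$. The vector $f+y$ lies in $\ker W(0)$ if and only if $f+y=\mfS_0(f-y)$, that is, $Qf=0$ and $Q^\perp y=0$. In that case $0=\la f,y\ra=\la f,c(0)f\ra$, so $P_0f=0$. The kernel therefore consists of the sums of $f\in\mc Z_c$ and $y\in Y$.

As $Y^\perp=\ker Q+\mc C$, we have $\dim\mc B_c-\dim Y=\dim\ker Q+\dim\mc C-E$. Together with \eqref{trS} this is \eqref{count}.
\end{proof}

The solutions that are not flat are detected by the hermitian form
\be\label{beta}
\beta(y,y')=\la\psi_y,\psi_{y'}\ra-\la y,L^{-1}y'\ra,\qquad y,y'\in Y .
\ee

\begin{lemma}\label{null}
The null space of $\beta$ is $\Lambda_0\mc B$. Its dimension is $(g_0-g_c)+(r-r_c)$.
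\end{lemma}

\begin{proof}
If $f\in\mc B$, then $P^\perp\Lambda_0f=-Lf$, so $\Lambda_0f\in Y$. Now write any $y\in Y$ as $\Lambda_0f$, with $f$ determined up to $\mc C$. Then $\psi_y=(K(0)f)^{[1]}$, and \eqref{green} gives
\[
\beta(y,y')=-\la f+L^{-1}y,y'\ra .
\]
Thus $y$ is in the null space if and only if $f+L^{-1}y\in\ker Q+\mc C$. This means that $f$ can be chosen with $Qf=-L^{-1}y$. As $y\in\ran Q$, the last equation is equivalent to $Pf=0$ and $Lf+P^\perp y=0$, that is, to $f\in\mc B$. The dimension follows from $\mc B\cap\ker\Lambda_0=\mc B_c$.
\end{proof}

We decompose $\ran P^\perp=\mc B^\perp\oplus\mc R\oplus\mc Z$ orthogonally, with $\mc R=\mc B\ominus\mc Z$. Let $\Theta_k$ act on the three summands as multiplication by $1$, $k$ and $k^2$.

\begin{lemma}\label{scaling}
As $k\to0$, the matrix $X(k)\Theta_k^{-1}$ converges to an invertible map $X_*$. In particular, $\det X(k)\sim k^{2g_0+r}$.
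\end{lemma}

\begin{proof}
For $h\in\mc B^\perp$, $b\in\mc R$ and $z\in\mc Z$, the expansion \eqref{expansion} and $c(k)z=0$ give
\be\label{Xstar}
X_*(h+b+z)=X(0)h+P^\perp\big(\ui c(0)b+R(0)z\big).
\ee
Suppose that this vanishes. Note that $X(0)h$ is orthogonal to $\mc B$. Pairing with $z$ gives $\la z,R(0)z\ra=0$, hence $z=0$. Pairing with $b$ then gives $P_0b=0$, hence $b\in\mc R\cap\mc Z=\{0\}$. Finally $X(0)h=0$ forces $h=0$.
\end{proof}

For real $k\neq0$ let $\theta_e$ be the first component of the Jost solution, which behaves like $\ue^{\ui kx}$ at infinity. The scattering matrix $\Sigma(k)$ acts on $\ran P_0$. It maps $\alpha$ to $\alpha'$ if a solution of $\mc H\phi=k^2\phi$ obeying \eqref{vc} equals $\alpha_e\bar\theta_e+\alpha_e'\theta_e$ on the external edges. The following is the version for general graphs of a result in \cite{AKW}.

\begin{lemma}\label{sigma}
The limit $\Sigma_0=\lim_{k\to0}\Sigma(k)$ exists and equals $2\Pi-\eins$, where $\Pi$ is the orthogonal projector onto $\vartheta(0)^{-1}P_0\mc B$. Hence
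\be\label{trSigma}
\tr\Sigma_0=2r-|\Eex| .
\ee
\end{lemma}

\begin{proof}
Let $f=\ul\phi$. From $\re c_e=|\vartheta_e|^{-2}$ one finds $I\ul{\phi^{[1]}}=\Lambda(k)f-2\ui k\vartheta^{-1}\alpha$. The scattering problem therefore reads
\[
f\in\ran P^\perp,\qquad X(k)f=2\ui kP^\perp\vartheta^{-1}\alpha,\qquad \alpha'=\vartheta^{-1}(P_0f-\bar\vartheta\alpha).
\]
By Lemma~\ref{scaling} it is uniquely solvable for small $k\neq0$, and $k^{-1}\Theta_kf$ tends to the solution of $X_*(h+b+z)=2\ui P^\perp\vartheta(0)^{-1}\alpha$. Since $P_0$ annihilates $\mc Z$, it follows that $P_0f\to P_0b$. Pairing the limiting equation with $z$ gives $z=0$. Pairing it with $b'\in\mc B$, and using $c(0)=\vartheta(0)^{-2}$, gives
\[
\la\vartheta(0)^{-1}P_0b',\,\vartheta(0)^{-1}P_0b-2\alpha\ra=0 .
\]
Thus $\vartheta(0)^{-1}P_0b=2\Pi\alpha$, and $\alpha'\to2\Pi\alpha-\alpha$.
\end{proof}

\section{The zero-mode formula and the normal form of the secular matrix}\label{secmain}

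We can now prove the first of our main results. On a compact graph, $\tr\Sigma_0$ is understood to be zero.

\begin{theorem}\label{thmA}
Let $\Gamma$ be any finite metric graph, with arbitrary self-adjoint vertex conditions $(P,L)$ and any real $w\in L^1(\Gamma)$. Then $F(k)\sim k^N$ for an integer $N$, and
\be\label{zeroformula}
g_0-\frac N2=\frac14\tr\mfS_0+\frac{|\Eex|}4-\frac r2=\frac14\left(\tr\mfS_0-\tr\Sigma_0\right).
\ee
\end{theorem}

\begin{proof}
We take determinants in \eqref{key}. The first factor has determinant $\sim k^{\dim\ker Q}$. The matrix $P+L+P^\perp\Lambda(k)$ is block triangular, with diagonal blocks $\eins$ on $\ran P$ and $X(k)$ on $\ran P^\perp$. Lemmas~\ref{factor} and~\ref{scaling} therefore give $F(k)\sim k^N$ with
\be\label{Nformula}
N=2g_0+r+|\Ein|-\dim\ker Q .
\ee
Now use \eqref{count} and \eqref{trSigma}.
\end{proof}

The next theorem shows how this order of vanishing is distributed over the singular values of the secular matrix.

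\begin{theorem}\label{thmB}
In the situation of Theorem~\ref{thmA} set
\be
m_3=g_0-g_c,\qquad m_2=r-r_c,\qquad m_1=\wt N-m_2-m_3 .
\ee
These numbers are non-negative, and $N=m_1+2m_2+3m_3$. As $k\to0$, exactly $m_j$ singular values of $W(k)$ are $\asymp|k|^j$, for $j=1,2,3$, and all others are $\asymp1$.
\end{theorem}

\begin{proof}
The inclusions $\mc Z_c\subset\mc Z$ and $\mc B_c\subset\mc B$ give $m_2,m_3\ge0$. Lemmas~\ref{kernel} and~\ref{null} give $m_2+m_3\le\dim Y\le\wt N$. Inserting \eqref{count} into \eqref{Nformula} yields
\be\label{NN}
N=\wt N+m_2+2m_3=m_1+2m_2+3m_3 .
\ee

Order the singular values as $s_1\le\dots\le s_E$. They are bounded, and we claim that
\be\label{upper}
s_i=\begin{cases}O(|k|^3),& i\le m_3,\\ O(|k|^2),& i\le m_2+m_3,\\ O(|k|),& i\le\wt N .\end{cases}
\ee
The product of the resulting bounds on $s_1,\dots,s_E$ is of order $|k|^N$, by \eqref{NN}. On the other hand, $s_1\cdots s_E=|F(k)|\asymp|k|^N$ by Theorem~\ref{thmA}. So each bound is attained up to a constant, and the theorem follows from \eqref{upper}. We prove \eqref{upper} with the min-max principle.

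A vector $x\in\ker W(0)$ satisfies $P_0x=0$, by Lemma~\ref{kernel}. Hence $W(k)x$ is analytic at zero and is $O(|k|)$. This proves the last line of \eqref{upper}.

For the other two lines let $\mc F_1$ be a complement of $\mc B_c$ in $\mc B$, and let $\mc F_2$ be a complement of $\mc Z_c$ in $\mc Z$. These spaces have dimensions $m_2+m_3$ and $m_3$, and $\Lambda_0$ is injective on both. Let $j\in\{1,2\}$ and let $f\in\mc F_j$ be a unit vector; the estimates below are uniform in $f$. By \eqref{expansion},
\[
X(k)f=P^\perp(\Lambda(k)-\Lambda_0)f=O(|k|^j).
\]
We shall correct $f$ so that this error lies in $\ran L$.

Lemma~\ref{scaling}, applied to the vertex conditions $(Q,0)$, shows that $X_c(k)=Q^\perp\Lambda(k)|_{\ker Q}$ is invertible for small $k\neq0$. It also shows that
\[
v=X_c(k)^{-1}Q^\perp X(k)f\in\ker Q
\]
has a decomposition $v=h+b+z$, with $b\in\mc B_c$ and $z\in\mc Z_c$, such that
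\[
h=O(|k|^j),\qquad b=O(|k|^{j-1}),\qquad z=O(|k|^{j-2}).
\]
By \eqref{expansion}, $\Lambda(k)$ is $O(|k|)$ on $\mc B_c$ and $O(|k|^2)$ on $\mc Z_c$. Hence $\Lambda(k)v=O(|k|^j)$. Since also $Lv=0$, the vector $y=X(k)(f-v)$ is $O(|k|^j)$. It satisfies $Q^\perp y=0$ by the choice of $v$, and so $y\in\ran L$.

Now put $x=(\ui k+\Lambda(k))(f-v)$, which depends linearly on $f$. As $f-v\in\ran P^\perp$, the identity \eqref{key} gives
\be\label{quasi}
W(k)x=2\ui k\,(L+\ui k)^{-1}y=O(|k|^{j+1}),
\ee
where the inverse is taken on $\ran L$. The estimates above also give
\[
x=\Lambda_0f-\ui kz+O(|k|).
\]
The first two terms are orthogonal, because $z\in\ker\Lambda_0$. Hence $\|x\|\ge\|\Lambda_0f\|-O(|k|)$ stays away from zero. The vectors $x$ therefore span a space of dimension $\dim\mc F_j$ on which $W(k)$ has norm $O(|k|^{j+1})$. This completes the proof of \eqref{upper}.
\end{proof}

For a Laplacian, $W$ is analytic at zero. The exponents in its local Smith form are then the orders of its singular values, which gives the following.

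\begin{cor}
For every self-adjoint Laplacian on a finite metric graph there are matrices $U_1(k)$ and $U_2(k)$, analytic and invertible near $k=0$, such that
\be
U_1(k)W(k)U_2(k)=\diag\big(\eins_{E-\wt N},\,k\eins_{m_1},\,k^2\eins_{m_2},\,k^3\eins_{m_3}\big).
\ee
\end{cor}

From \eqref{NN} and Lemma~\ref{null} we also obtain an exact criterion for the two algebraic multiplicities to agree.

\begin{cor}\label{criterion}
One always has $\wt N\le N\le3\wt N$. The following are equivalent:
\begin{enumerate}
\item $N=\wt N$;
\item every bounded solution of $\mc H\phi=0$ that obeys \eqref{vc} is flat;
\item the form $\beta$ is non-degenerate.
\end{enumerate}
\end{cor}

\begin{rem}
Let $w=0$ and $G=-\Lambda_0$. The number $\tau_{\max}$ of \cite{BES} is the largest eigenvalue of $L^{-1}G$, or equivalently of $G^{1/2}L^{-1}G^{1/2}$. For $y=Gf\in Y$ one has $\beta(y,y)=\la f,Gf\ra-\la Gf,L^{-1}Gf\ra$. Thus $\tau_{\max}<1$ makes $\beta$ positive definite. Then $m_2=m_3=0$, and \eqref{zeroformula} reduces to \eqref{old2}.
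\end{rem}

\section{Examples and the remaining hypotheses}\label{secex}

All three exponents in Theorem~\ref{thmB} occur for Laplacians. An interval with Neumann conditions has $(m_1,m_2,m_3)=(1,0,0)$. The interval $(0,l)$ with $P=0$ and $L=(2/l)\eins$, discussed in \cite{BES}, has the zero mode $1-2x/l$ and gives $(0,0,1)$. The exponent two needs an external edge.

\begin{exa}
Take the interval $(0,l)$ with a Dirichlet condition at $0$. Attach an external edge at $l$ through a $\delta$-coupling of strength $-1/l$. Thus functions are continuous there, and $L=1/(2l)$ on the one-dimensional space $\ran P^\perp$. Then $Q=\eins$, $\tr\mfS_0=-3$, and
\be
F(k)=1-\frac{\ue^{2\ui kl}}{1+2\ui kl}=2l^2k^2+O(k^3).
\ee
The bounded zero-energy solutions are the multiples of the function that equals $x$ on the interval and $l$ on the external edge. Hence $g_0=0$, $r=1$, $r_c=0$, and $(m_1,m_2,m_3)=(0,1,0)$. We find $\gamma=-1$, in agreement with \eqref{zeroformula}. The right-hand side of \eqref{old2}, however, equals $-\frac12$.
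\end{exa}

By taking disjoint unions one realises every non-zero triple $(m_1,m_2,m_3)$ of non-negative integers. In particular, the bounds in Corollary~\ref{criterion} are sharp.

We next ask how far the integrability of $w$ can be relaxed. Suppose that $w$ is only locally integrable on the external edges. For $\kappa>0$ define
\be\label{variational}
\kappa\,c_e(\ui\kappa)=\inf\Big\{\int_0^\infty u_e^2\big(|f'|^2+\kappa^2|f|^2\big)\,\ud x;\ f(0)=1\Big\}.
\ee
For integrable $w$ the minimiser is a multiple of the Jost solution divided by $u_e$, and \eqref{green} shows that this agrees with the earlier definition. The matrices $T(\ui\kappa)$ and $W(\ui\kappa)$ are formed as before. The numbers $m_j$ are computed from $P$, $L$ and $\Lambda_0$, with $\wt N=g_c+\dim Y$.

\begin{prop}
Let superpotentials on the external edges be given. The singular-value asymptotics of Theorem~\ref{thmB} hold along $k=\ui\kappa$, for all finite graphs with these external edges and all $(P,L)$, if and only if
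\be\label{balance}
\int_0^xu_e^2\,\ud t\asymp\int_0^xu_e^{-2}\,\ud t\quad\text{as }x\to\infty,\qquad e\in\Eex .
\ee
\end{prop}

\begin{proof}
We use a two-sided estimate of a kind familiar from the theory of strings (cf.\ \cite{KacKrein}). Denote the two integrals in \eqref{balance} by $a(x)$ and $b(x)$. Since $a(x)b(x)\ge x^2$, the equation $a(\xi)b(\xi)=\kappa^{-2}$ has a unique solution $\xi$, which increases continuously to infinity as $\kappa\to0$. The test function $(1-b/b(\xi))_+$ shows that \eqref{variational} is at most $2/b(\xi)$. For an arbitrary $f$, either $|f|\ge\frac12$ on $[0,\xi]$, or the Cauchy--Schwarz inequality gives $\frac14\le b(\xi)\int u_e^2|f'|^2$. In both cases the integral in \eqref{variational} is at least $1/(4b(\xi))$. Hence
\[
\tfrac14\sqrt{a(\xi)/b(\xi)}\le c_e(\ui\kappa)\le2\sqrt{a(\xi)/b(\xi)},
\]
and \eqref{balance} is equivalent to $c_e(\ui\kappa)\asymp1$.

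Assume \eqref{balance}. Every sequence $\kappa_n\to0$ then has a subsequence along which all $c_e(\ui\kappa_n)$ converge to positive limits. This convergence is the only property of the external edges that was used for Lemmas~\ref{factor}, \ref{kernel} and~\ref{scaling}, for \eqref{Nformula} and for Theorem~\ref{thmB}. The two-sided bounds thus hold along a subsequence of every sequence, and hence as $\kappa\to0$.

Conversely, consider the graph consisting of the external edges alone, with Neumann or with Dirichlet conditions. All $m_j$ vanish, and $W$ is diagonal with entries $2c_e/(1+c_e)$ or $2/(1+c_e)$, respectively. Both are bounded away from zero only if $c_e(\ui\kappa)\asymp1$.
\end{proof}

Condition \eqref{balance} holds whenever $w_e$ has a bounded primitive. It fails for $w_e=\alpha/(1+x)$ with $\alpha\neq0$.

Finally we turn to self-adjointness. Let $w=0$ and impose $A\ul\phi+BI\ul{\phi'}=0$ with arbitrary $E\times E$ matrices such that $\det(A+\ui kB)\not\equiv0$. Put $\mfS(k)=-(A+\ui kB)^{-1}(A-\ui kB)$. Then $F$ is meromorphic. We assume $F\not\equiv0$ and let $N\in\mathbb Z$ be its order at zero.

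\begin{prop}
The limit $\sigma=\lim_{k\to0}\tr\mfS(k)$ exists and is an integer. If $\Gamma$ is compact, then $g_0-N/2=\sigma/4$, where $g_0$ now denotes the algebraic multiplicity of the Laplace eigenvalue zero. On a non-compact graph the identity $g_0-N/2=(\sigma-\tr\Sigma_0)/4$ can fail for every integer $g_0$.
\end{prop}

\begin{proof}
Let $n$ be the order of $\det(A+\ui kB)$ at zero. From $\mfS=-\eins+2\ui k(A+\ui kB)^{-1}B$ we obtain
\[
\tr\mfS(k)=-E+2k\frac{\ud}{\ud k}\log\det(A+\ui kB)\longrightarrow2n-E .
\]
The identity \eqref{key} remains true with $A$ and $B$ in place of $P+L$ and $P^\perp$.

Let $\Gamma$ be compact, let $H_D$ be the Dirichlet operator, and put $Z(\lambda)=A+B\Lambda_\inte(\lambda)$. By \eqref{key}, $\det Z\not\equiv0$. By \eqref{green}, the function $\phi=(H_D-\lambda)^{-1}\chi$ has $I\ul{\phi'}=K(\bar\lambda)^*\chi$. For small $\lambda\neq0$ the resolvent of the Laplacian is therefore
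\[
(H_D-\lambda)^{-1}-K(\lambda)Z(\lambda)^{-1}BK(\bar\lambda)^* .
\]
By \eqref{weyl}, the trace of the Riesz projector at zero is $g_0=\frac1{2\pi\ui}\oint\tr(Z^{-1}Z')\,\ud\lambda$. This is the order of $\det Z$ at $\lambda=0$. Now \eqref{key} gives $n+N+E/2=E+2g_0$, which is the assertion.

For the last statement attach two external edges, carrying $\phi_1$ and $\phi_2$, to the initial point of an interval $(0,l)$ carrying $\phi_0$. Impose
\[
\phi_0'(l)=0,\quad \phi_0(0)=\phi_1(0),\quad \phi_1'(0)+\phi_2(0)=0,\quad \phi_2'(0)+\phi_0'(0)=0 .
\]
Here $A+\ui kB$ is invertible for $k\neq0,-\ui$. Solutions satisfy $\phi_0'(0)=k\tan(kl)\,\phi_0(0)$, and so
\[
\Sigma(k)=-\eins+2\ui k\begin{pmatrix}\ui k&1\\ k\tan kl&\ui k\end{pmatrix}^{-1}.
\]
The matrix on the right is invertible for small $k\ne0$, which also shows that $F\not\equiv0$. The trace of $\Sigma(k)$ tends to $-2+4/(1+l)$, and this is irrational when $l$ is.
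\end{proof}

\section{Momentum operators in a Kre\u{\i}n space}\label{seckrein}

We return to self-adjoint vertex conditions and integrable $w$. Following \cite{BES}, we equip $\mathfrak k=L^2(\Gamma)\oplus\ran L$ with an indefinite form,
\be\label{kreinform}
[(\psi,a),(\psi',a')]=\la\psi,\psi'\ra-\la a,L^{-1}a'\ra .
\ee
This is a Kre\u{\i}n space whose negative index is the number of positive eigenvalues of $L$.

\begin{defn}
The operator $p$ from $\mathfrak k$ to $L^2(\Gamma)$ is given by
\be
p(\psi,a)=-\ui u^{-1}(u\psi)',\qquad \mc D_p=\{(\psi,a)\in\mathfrak k;\ u\psi\in H^1(\Gamma),\ P^\perp I\ul\psi=\ui a\}.
\ee
The operator $p^*$ from $L^2(\Gamma)$ to $\mathfrak k$ is given by
\be
p^*\phi=\big(-\ui\phi^{[1]},L\ul\phi\big),\qquad \mc D_{p^*}=\mc D_\mfh .
\ee
\end{defn}

\begin{rem}
For $w=0$ these are the operators of \cite{BES}, except that the boundary parts of \eqref{kreinform} and of $p^*$ have the opposite sign there. Our sign is the one that produces \eqref{vc} with $L$ rather than $-L$. It does not affect $p$, the two kernels or the index. The other boundary spaces admitted in \cite{BES} are mapped isometrically onto $\ran L$ by $P_{\ran L}$.
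\end{rem}

\begin{lemma}\label{adjoint}
The operators $p$ and $p^*$ are adjoints of each other, and $pp^*=H$. Moreover, $\dim\ker p^*=g_c$ and $\dim\ker p=\dim Y$.
\end{lemma}

\begin{proof}
Both operators are densely defined. Testing with functions supported inside the edges shows that each adjoint requires the stated regularity and acts by the stated differential expression. For $\phi\in uH^1(\Gamma)$, $\psi\in u^{-1}H^1(\Gamma)$ and $a,b\in\ran L$, formula \eqref{green} gives
\[
\la\phi,-\ui u^{-1}(u\psi)'\ra-[(-\ui\phi^{[1]},b),(\psi,a)]=\ui\la\ul\phi,I\ul\psi\ra+\la L^{-1}b,a\ra .
\]
If $P\ul\phi=0$ and $b=L\ul\phi$, the right-hand side is $\la\ul\phi,\ui P^\perp I\ul\psi+a\ra$. It vanishes for all such $\phi$ exactly when $(\psi,a)\in\mc D_p$. If instead $(\psi,a)$ runs through $\mc D_p$, then $y=I\ul\psi$ runs through $\ran Q$, and the right-hand side is $\ui\la Q\ul\phi-L^{-1}b,y\ra$. It vanishes for all $y$ exactly when $P\ul\phi=0$ and $b=L\ul\phi$. This proves adjointness.

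As $[p^*\chi,p^*\phi]=\mfh(\chi,\phi)$, it follows that $pp^*=H$. The kernel of $p^*$ consists of the square-integrable flat functions with $Q\ul\phi=0$. The kernel of $p$ consists of the pairs $(\psi_y,-\ui P^\perp y)$ with $y\in Y$.
\end{proof}

In particular, $\beta$ is the restriction of the Kre\u{\i}n form to $\ker p$. So Corollary~\ref{criterion} says that $N=\wt N$ exactly when $\ker p$ is a non-degenerate subspace of $\mathfrak k$.

\section{The Dirac operator and its indices}\label{secindex}

By Lemma~\ref{adjoint} the operator $D$ of \eqref{dirac} is self-adjoint in the Kre\u{\i}n space $L^2(\Gamma)\oplus\mathfrak k$, and $D^2=H\oplus p^*p$. Lemmas~\ref{kernel} and~\ref{adjoint} show that $\dim\ker D=\wt N$. On compact graphs $N$ has a similar meaning, which extends the identity $N=\dim\ker D$ of \cite{FKW}.

\begin{prop}
Let $\Gamma$ be compact. Then the root subspace of $D$ at zero consists of $m_1$ Jordan blocks of size one and $m_3$ Jordan blocks of size three. Its dimension is $N$.
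\end{prop}

\begin{proof}
From $\|p\eta\|^2=[p^*p\eta,\eta]$ we obtain $\ker p^*p=\ker p$. From $\ker H\subset\ker p^*H\subset\ker H^2$ and the self-adjointness of $H$ we see that these three spaces coincide. Consequently
\[
\ker D^2=\ker H\oplus\ker p,\qquad \ker D^3=\ker D^4=\ker H\oplus\ker Hp .
\]
The space $\ran p$ contains $\ran H=(\ker H)^\perp$, which is closed and of finite codimension. Hence $\ran p$ is closed and equals $(\ker p^*)^\perp$. It follows that $\dim(\ran p\cap\ker H)=g_0-g_c=m_3$, and so $\dim\ker Hp=\dim\ker p+m_3$. The kernels of $D$, $D^2$, $D^3$ and $D^4$ thus have dimensions $\wt N$, $\wt N+m_3$, $\wt N+2m_3$ and $\wt N+2m_3$. As $m_2=0$ on a compact graph, the claim follows.
\end{proof}

To give the trace in \eqref{witten} a precise meaning, let $\pi_\rho$ be multiplication by the indicator function of the internal edges and of the segments $(0,\rho)$ of the external edges. On $\ran L$ we let $\pi_\rho$ act as the identity. We set
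\be
\str(D^2-\lambda)^{-1}=\lim_{\rho\to\infty}\Big[\tr\pi_\rho(H-\lambda)^{-1}\pi_\rho-\tr\pi_\rho(p^*p-\lambda)^{-1}\pi_\rho\Big].
\ee
For a Laplacian the proof below shows that $\big((H-\lambda)^{-1}\oplus0\big)-(p^*p-\lambda)^{-1}$ has finite rank, so that this is an ordinary trace.

\begin{prop}\label{supertrace}
Let $\lambda<0$ be in the resolvent set of $H$. Then $p^*p-\lambda$ is invertible, and
\be
-\lambda\str(D^2-\lambda)^{-1}=\frac12\tr\mfS_0 .
\ee
\end{prop}

\begin{proof}
Consider first $P=\eins$, $L=0$, and mark the corresponding operators with a subscript $D$. The edges decouple. On one edge let $\phi_1$ and $\phi_2$ be non-zero real solutions of $\mc H\phi=\lambda\phi$, such that $\phi_1(0)=0$ and $\phi_2$ vanishes at $l_e$ or decays at infinity. Put $\psi_j=\phi_j^{[1]}$, so that $\phi_j'=\psi_j-w\phi_j$ and $\psi_j'=w\psi_j-\lambda\phi_j$. The Wronskian $\omega=\psi_1\phi_2-\phi_1\psi_2$ is a non-zero constant. The $\psi_j$ are the corresponding solutions for $p_D^*p_D$, with Wronskian $\lambda\omega$. On the diagonal, the kernels of $(H_D-\lambda)^{-1}$ and $(p_D^*p_D-\lambda)^{-1}$ are thus $\phi_1\phi_2/\omega$ and $\psi_1\psi_2/(\lambda\omega)$. Both resolvents are positive with continuous kernels, so Mercer's theorem applies to the truncated traces. The difference of the diagonals, multiplied by $-\lambda$, is
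\[
\frac{\psi_1\psi_2-\lambda\phi_1\phi_2}{\omega}=\frac12J',\qquad J=\frac{\psi_1\phi_2+\phi_1\psi_2}{\omega}.
\]
We have $J(0)=1$, and $J(l_e)=-1$ on an internal edge. On an external edge write $\lambda=-\kappa^2$ with $\kappa>0$. Since $w$ is integrable, Levinson's asymptotic theorem \cite[Ch.~3, Thm.~8.1]{CL} provides a fundamental system $(\phi,\psi)=\ue^{\pm\kappa x}((1,\pm\kappa)+o(1))$. Hence $\psi_1/\phi_1\to\kappa$ and $\psi_2/\phi_2\to-\kappa$, so that $J\to0$ at infinity. Each edge end therefore contributes $-\frac12$, and the total is $-E/2$.

Now let $(P,L)$ be arbitrary and put $\mfh_\lambda=\mfh-\lambda\la\cdot,\cdot\ra$. This form is coercive on $\mc D_0=\{\phi\in\mc D_\mfh;\ \ul\phi=0\}$. Hence $\mc D_\mfh$ is the $\mfh_\lambda$-orthogonal direct sum of $\mc D_0$ and a space $\mc N$ of dimension $n=\dim\ran P^\perp$. On $\mc N$ the form is non-degenerate, because a null vector would be an eigenfunction of $H$. Choose a basis of $\mc N$ with $\mfh_\lambda(\varphi_i,\varphi_j)=\epsilon_j\delta_{ij}$, where $\epsilon_j=\pm1$. For a continuous antilinear functional $\ell$ on $\mc D_\mfh$, the solution of $\mfh_\lambda(\cdot,\phi)=\ell$ is then
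\be\label{solution}
\phi=\phi_D+\sum_j\epsilon_j\ell(\varphi_j)\varphi_j ,
\ee
where $\phi_D\in\mc D_0$ solves the same equation on $\mc D_0$. Functionals of the form $\la\cdot,\xi\ra$ give
\be\label{res1}
(H-\lambda)^{-1}=(H_D-\lambda)^{-1}+\sum_j\epsilon_j\la\varphi_j,\cdot\ra\varphi_j .
\ee

Next take $\ell=[p^*\cdot,\eta]$ with $\eta\in\mathfrak k$, and put $\zeta=\lambda^{-1}(p^*\phi-\eta)$. Then $[p^*\chi,\zeta]=\la\chi,\phi\ra$ for all $\chi\in\mc D_\mfh$. By Lemma~\ref{adjoint} this means $p\zeta=\phi$, and hence $(p^*p-\lambda)\zeta=\eta$. The operator $p^*p-\lambda$ is also injective: $p^*p\zeta=\lambda\zeta$ implies $p\zeta\in\ker(H-\lambda)=\{0\}$, and so $\zeta=0$. Thus $\lambda(p^*p-\lambda)^{-1}\eta=p^*\phi-\eta$. The same argument for $P=\eins$ shows that, for $\eta=(\psi,a)$,
\[
p^*\phi_D-\eta=\big(\lambda(p_D^*p_D-\lambda)^{-1}\psi,\,-a\big).
\]
With \eqref{solution} we obtain
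\be\label{res2}
\lambda(p^*p-\lambda)^{-1}=\Big(\lambda(p_D^*p_D-\lambda)^{-1}\oplus(-\eins_{\ran L})\Big)+\sum_j\epsilon_j[p^*\varphi_j,\cdot\,]\,p^*\varphi_j .
\ee

The truncated traces of the finite-rank terms converge to their traces. Combining \eqref{res1} and \eqref{res2} with the decoupled case therefore gives
\[
-\lambda\str(D^2-\lambda)^{-1}=-\frac E2-\rank L+\sum_j\epsilon_j\mfh_\lambda(\varphi_j,\varphi_j)=-\frac E2-\rank L+n .
\]
Since $n-\rank L=\dim\ker Q$, the claim follows from \eqref{trS}.
\end{proof}

By \eqref{res1}, $H$ has only finitely many negative eigenvalues, so that the limit in \eqref{witten} can be taken. Let $\Sigma_0^c$ denote the zero-energy scattering matrix of the non-Robin vertex conditions $(Q,0)$. We arrive at our second main result.

\begin{theorem}[Index theorem]\label{thmC}
Let $\Gamma$ be any finite metric graph, compact or not, with arbitrary self-adjoint vertex conditions $(P,L)$ and any real $w\in L^1(\Gamma)$. Then
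\be
\Ind_W(D)=\frac12\tr\mfS_0,\qquad \Ind(D)=\frac12\left(\tr\mfS_0-\tr\Sigma_0^c\right),
\ee
and the zero-mode contribution satisfies
\be
2\gamma=\Ind_W(D)-\frac12\tr\Sigma_0=\Ind(D)-m_2 .
\ee
In particular, $\gamma=\frac12\Ind(D)$ if and only if $r=r_c$. This is the case on every compact graph.
\end{theorem}

\begin{proof}
The first identity follows from Proposition~\ref{supertrace}. Lemma~\ref{adjoint} and \eqref{count} give
\[
\Ind(D)=g_c-\dim Y=\frac12\tr\mfS_0+\frac{|\Eex|}2-r_c ,
\]
and Lemma~\ref{sigma}, applied to $(Q,0)$, gives $\tr\Sigma_0^c=2r_c-|\Eex|$. The remaining statements follow by comparison with \eqref{zeroformula}.
\end{proof}

On a compact graph $\Ind_W(D)$, $\Ind(D)$ and $2\gamma$ thus coincide, whatever the edge lengths. On a non-compact graph they can all differ: in the example of Section~\ref{secex} they are $-\frac32$, $-1$ and $-2$.

\end{document}
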